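\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The anti-degradability threshold of the bosonic loss-dephasing channel at weak dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Photon loss and dephasing act together in most bosonic platforms. Loss alone is anti-degradable, and hence uncorrectable, exactly when the transmissivity is at most $1/2$. Mele, Salek, Giovannetti and Lami proved that strong dephasing raises this threshold, but for a small phase variance $\gamma$ their analytical bounds only place it between $1/2$ and about $1/2+\gamma/4$. In this paper we prove that the threshold exceeds $1/2$ for every $\gamma>0$, but by less than any power of $\gamma$: as $\gamma\to0$, the excess lies between $e^{-(\pi^2/24+o(1))/\gamma}$ and $e^{-(\pi^2/32+o(1))/\gamma}$. Our methods also give exact thresholds for other kinds of phase noise. Noise confined to an arc shorter than $\pi/2$ leaves the threshold at $1/2$, while wrapped Cauchy noise with coherence $r$ moves it to $1/(1+r^2)$, which is then also the threshold of the quantum capacity.
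\end{abstract}

\maketitle

\section{Introduction}

Bosonic modes carry quantum information along optical links and store it in superconducting cavities. In both settings they lose photons and their phase drifts. Taken separately, these two processes are well understood: the pure-loss channel is anti-degradable precisely when its transmissivity $\lambda$ is at most $1/2$~\cite{Caruso,Wolf}, and the quantum capacity of every bosonic dephasing channel is known~\cite{LamiWilde}. For their combination, even the region of anti-degradability is unknown. Inside this region the environment can reproduce the receiver's output, so that no code can protect quantum information.

Leviant \emph{et al.}~\cite{Leviant} conjectured that dephasing never makes the channel anti-degradable when $\lambda>1/2$. Mele \emph{et al.}~\cite{Mele} refuted this by showing that sufficiently strong dephasing does so for every $\lambda<1$. However, their closed-form sufficient condition covers no $\lambda>1/2$ when the phase variance $\gamma$ is at most $\pi/2$. Their necessary condition is $\lambda\le1/(1+e^{-\gamma})=1/2+\gamma/4+O(\gamma^3)$, and between the two they relied on numerical studies of finite truncations. Siddhu \emph{et al.}~\cite{Siddhu} later proved that the quantum capacity is positive whenever this necessary condition fails. These results do not decide whether weak dephasing moves the threshold, nor by how much.

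In this paper we answer both questions. The threshold moves for every $\gamma>0$, but only by $e^{-\Theta(1/\gamma)}$, and we locate the constant in the exponent between $\pi^2/32$ and $\pi^2/24$. The conjecture of~\cite{Leviant} is thus false at every dephasing strength, and yet correct to all orders in $\gamma$.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:anti} presents the main result, and Section~\ref{sec:general} treats general phase noise. Complete proofs are in the Appendix.

\section{Preliminaries}\label{sec:prel}

A channel $\NN$ with complementary channel $\NN^{\rm c}$ is \emph{anti-degradable} if $\NN=\mathcal A\circ\NN^{\rm c}$ for some channel $\mathcal A$. Its quantum capacity $Q(\NN)$ then vanishes~\cite{Wilde}, and it remains anti-degradable when followed by any other channel~\cite{Mele}.

Let $\theta$ be a real random phase with law $\omega$. The associated dephasing channel multiplies the Fock operator $\ket{k}\bra{k'}$ by $\hat\omega(k-k')=\E\,e^{\ii(k-k')\theta}$. We write $\NN_{\lambda,\omega}$ for its composition with the pure-loss channel of transmissivity $\lambda$; the two commute. Throughout, $\mu=1-\lambda$. For real $t$, let $\ket{\varphi_t}\in L^2(\omega)$ be the unit vector $\theta\mapsto e^{\ii t\theta}$. A Stinespring isometry of $\NN_{\lambda,\omega}$ is
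\begin{equation}\label{eq:V}
\ket{n}\longmapsto\sum_{l=0}^n\sqrt{\tbinom nl\mu^l\lambda^{n-l}}\;\ket{n-l}_B\ket{l}_{E_1}\ket{\varphi_{n-l}}_{E_2}.
\end{equation}
The \emph{bosonic loss-dephasing channel} $\NN_{\lambda,\gamma}$ is the case where $\omega$ is a centred Gaussian of variance $\gamma$. Then $\langle\varphi_s|\varphi_t\rangle=e^{-\gamma(t-s)^2/2}$, and we may identify $\ket{\varphi_t}$ with the coherent state of amplitude $\sqrt\gamma\,t$.

We define the \emph{anti-degradability threshold}
\begin{equation}
\lambda_*(\omega)=\sup\{\lambda\in[0,1]:\ \NN_{\lambda,\omega}\text{ is anti-degradable}\}\ \ge\ \tfrac12,
\end{equation}
and write $\lambda_*(\gamma)$ in the Gaussian case. Since pure-loss channels compose, $\NN_{\lambda,\omega}$ is anti-degradable for all $\lambda<\lambda_*(\omega)$.

\section{Anti-degradability}\label{sec:anti}

The main theorem of~\cite{Mele} states that $\NN_{\lambda,\gamma}$ with $\lambda\in(\frac12,1)$ is anti-degradable if
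\begin{equation}\label{eq:old}
\sum_{n\ge0}e^{-\gamma n^2/2}(\lambda/\mu)^{n/2}\le\frac32 .
\end{equation}
By Poisson summation the left-hand side exceeds $\frac12(1+\sqrt{2\pi/\gamma})$, so~\eqref{eq:old} never holds for $\gamma\le\pi/2$. The following theorem describes what happens for small $\gamma$.

\begin{theorem}\label{thm:main}
We have $\lambda_*(\gamma)>\frac12$ for every $\gamma>0$. Moreover:

(i) there is an absolute constant $C$ such that, for $0<\gamma\le\frac14$,
\begin{equation}
\lambda_*(\gamma)\le\tfrac12+C\gamma^{-6}e^{-\pi^2/(32\gamma)};
\end{equation}

(ii) for every $A>\pi^2/24$ and all sufficiently small $\gamma>0$,
\begin{equation}
\lambda_*(\gamma)\ge\tfrac12+e^{-A/\gamma}.
\end{equation}
\end{theorem}

The first assertion follows from Corollary~\ref{cor:region} below. We outline the other two here, and prove them in Appendices~\ref{app:nec} and~\ref{app:weak}.

\begin{proof}[Proof sketch]
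For (i) we find a Fock-diagonal operator $X$ with $\|\NN_{\lambda,\gamma}(X)\|_1>\|\NN^{\rm c}_{\lambda,\gamma}(X)\|_1$. It imitates a Fock state with a \emph{half-integer} number $\nu$ of photons. For such a fictitious state the photon statistics of $B$ and $E_1$ are signed binomial distributions, and that of $B$ has more negative weight as soon as $\lambda>\frac12$. The system $E_2$ does not help the environment, because for each $l$ it is in the pure state $\ket{\varphi_{\nu-l}}$. The imitation only breaks down when two independent samples of the phase differ by about $\pi/2$ or more, which is exponentially unlikely.

For (ii) we show that the channel is anti-degradable whenever some measurement of $\ket{\varphi_k}$ has a binomial outcome, with $k$ trials and success probability $p=1-\mu/\lambda$. For small $p$, the main task is to find a positive operator whose expectation in $\ket{\varphi_k}$ is $pk$. This expectation cannot equal $pt$ for all real $t$, since $t$ changes sign. We repair the sign by adding a function that vanishes at the non-negative integers, at a cost of $e^{\pi^2/(24\gamma)}$ in norm. Two weak copies of $\ket{\varphi_k}$ then serve to handle large $k$ and to remove all residual errors.
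\end{proof}

The exponential in (i) is, to leading order, the probability that $|\theta|>\pi/4$. It is therefore rare large phase slips, and not the phase variance, that make the channel anti-degradable above $\frac12$.

\section{General phase noise}\label{sec:general}

The argument behind (i) works for every phase distribution.

\begin{theorem}\label{thm:nec}
Let $\theta,\theta'$ be independent with law $\omega$, and set $u=\theta-\theta'$ and $\hat u=\min(|u|,\pi)$. There is an absolute constant $C$ such that, for every odd integer $N\ge3$,
\begin{equation}
\lambda_*(\omega)\le\tfrac12+CN^5\beta_N,\qquad
\beta_N=\Big(\E\big[(1+|u|)^2e^{-N\cos\hat u}\big]\Big)^{1/2}.
\end{equation}
In particular, $\lambda_*(\omega)=\frac12$ if $\omega$ is supported on an interval shorter than $\pi/2$.
\end{theorem}

Heavy tails have the opposite effect. Consider the wrapped Cauchy dephasing studied in~\cite{LamiWilde}, for which the problem can be solved completely.

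\begin{theorem}\label{thm:cauchy}
Let $\hat\omega(n)=r^{|n|}$ with $0<r<1$. Then $\NN_{\lambda,\omega}$ is anti-degradable if and only if $Q(\NN_{\lambda,\omega})=0$, if and only if $\lambda\le1/(1+r^2)$.
\end{theorem}

Extracting a Cauchy factor from Gaussian noise gives a closed-form region that contains~\eqref{eq:old} and extends to all $\gamma$.

\begin{cor}\label{cor:region}
The channel $\NN_{\lambda,\gamma}$ with $\lambda\in(\frac12,1)$ is anti-degradable if
\begin{equation}\label{eq:new}
\sum_{n\ge0}e^{-\gamma n^2/2}(\lambda/\mu)^{n/2}\le\frac32+2\sum_{n\ge1}e^{-2\gamma n^2}.
\end{equation}
For every $\gamma>0$ this holds for all $\lambda$ sufficiently close to $\frac12$.
\end{cor}

Theorem~\ref{thm:nec} is proved in Appendix~\ref{app:nec}, and the other two statements in Appendix~\ref{app:cauchy}.

\section{Conclusion}

We have shown that the anti-degradability threshold of the bosonic loss-dephasing channel is $\frac12+e^{-\Theta(1/\gamma)}$ at weak dephasing, and we have found it exactly for narrowly supported and for wrapped Cauchy phase noise.

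Two tools were needed. The first is the fractional Fock state. Data-processing tests of anti-degradability were applied in~\cite{Mele,Catalano} to inputs with at most one photon, whereas our test uses about $\gamma^{-2}$ photons. The second is the reduction to a measurement problem, which refines the symmetric extension of~\cite{Mele}.

We have not determined the exact constant in the exponent, and we have not addressed the conjecture of~\cite{Mele} on the threshold at strong Gaussian dephasing. Also, Theorem~\ref{thm:main}(i) does not imply a positive capacity, since the capacity can vanish for reasons other than anti-degradability~\cite{ZhuWang}. It does show that, at weak dephasing, the capacity can vanish at a distance polynomial in $\gamma$ above $\lambda=\frac12$ only through some other mechanism.

\appendix

\section{Necessary condition on anti-degradability}\label{app:nec}

In this section $C$ and $c$ are positive absolute constants that may change from line to line. We write $t^{\underline j}=t(t-1)\cdots(t-j+1)$.

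\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Let $\nu=N/2$ and $L=N^2$. We claim that if $\NN=\NN_{\lambda,\omega}$ is anti-degradable with $\lambda=\frac12+\delta$ and $0<\delta\le1/(8L)$, then
\begin{equation}\label{eq:claim}
\delta\le CN^3\beta_N .
\end{equation}
This suffices. If $\lambda_*-\frac12\le1/(8L)$, let $\delta$ increase to $\lambda_*-\frac12$. Otherwise take $\delta=1/(8L)$, which gives $\lambda_*-\frac12\le\frac12\le4CN^5\beta_N$.

\emph{The test operator.} Let $f(z)=\sum_nc_nz^n$ be the Taylor polynomial of degree $L$ of $g(z)=z^\nu$ at $z=N$, and let $X=\sum_nc_n\proj{n}$. By~\eqref{eq:V},
\begin{equation}
\NN(X)=\sum_{k=0}^Lb_k\proj{k},\qquad \NN^{\rm c}(X)=\sum_{l=0}^L\proj{l}\otimes X_l .
\end{equation}
Here $b_k=\lambda^kf^{(k)}(\mu)/k!$, and $X_l=\sum_nc_n\binom nl\mu^l\lambda^{n-l}\proj{\varphi_{n-l}}$ is the operator on $L^2(\omega)$ with kernel $\mu^lf^{(l)}(\lambda e^{\ii u})/l!$. Replacing $f$ by $g$, with $(\lambda e^{\ii u})^s=\lambda^se^{\ii su}$, gives
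\begin{equation}
\tilde b_k=\binom\nu k\lambda^k\mu^{\nu-k},\qquad
\tilde X_l=\binom\nu l\mu^l\lambda^{\nu-l}\proj{\varphi_{\nu-l}} .
\end{equation}

\emph{The remainder.} Let $z=ae^{\ii u}$ with $0<a<1$, and let $b>0$. Let $\Lambda$ be the path that runs from $N$ along the circle $|w|=N$ through the angle $u$, and then radially to $z$. Continuing $g$ along $\Lambda$, Taylor's formula reads
\begin{equation}
g^{(l)}(z)-f^{(l)}(z)=\frac{\nu^{\underline{L+1}}}{(L-l)!}\int_\Lambda w^{\nu-L-1}(z-w)^{L-l}\,dw .
\end{equation}
Since $\nu$ is a half-integer and $\nu^2\le L$, the reflection formula and Stirling's formula give
\begin{equation}
\frac{|\nu^{\underline{L+1}}|}{L!}=\frac{\Gamma(\nu+1)\Gamma(L+1-\nu)}{\pi\,L!}\le C\sqrt N\Big(\frac{\nu}{eL}\Big)^\nu .
\end{equation}
Also $\int_\Lambda|w|^{\nu-1}|dw|\le(1+|u|)N^\nu$. Summing over $l$ with the binomial theorem,
\begin{equation}\label{eq:rem}
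\sum_{l=0}^L\frac{b^l}{l!}\big|g^{(l)}(z)-f^{(l)}(z)\big|\le C\sqrt N(2e)^{-\nu}(1+|u|)\max_{w\in\Lambda}\Big(\frac{b+|z-w|}{|w|}\Big)^L .
\end{equation}

For the receiver take $z=\mu$ and $b=\lambda$. The maximum in~\eqref{eq:rem} is $(\lambda/\mu)^L\le C$. Since $\beta_N\ge e^{-\nu}$,
\begin{equation}\label{eq:bob}
\sum_{k=0}^L|b_k-\tilde b_k|\le C\sqrt N\,2^{-\nu}\beta_N .
\end{equation}

For the environment take $z=\lambda e^{\ii u}$ and $b=\mu$. On the radial part of $\Lambda$ the ratio in~\eqref{eq:rem} is at most $1$. On the circular part, $|z-w|\le N-\lambda\cos\hat u+1/(2N)$. As $\mu-\lambda\cos\hat u\le(1-\cos\hat u)/2$, the maximum is at most $Ce^{N(1-\cos\hat u)/2}$. The kernels $R_l(u)$ of $\tilde X_l-X_l$ therefore satisfy
\begin{equation}
\sum_{l=0}^L|R_l(u)|\le C\sqrt N\,2^{-\nu}(1+|u|)\,e^{-N\cos(\hat u)/2}.
\end{equation}
Each $\tilde X_l-X_l$ has rank at most $L+2$ and squared Hilbert--Schmidt norm $\E|R_l(u)|^2$. Two uses of the Cauchy--Schwarz inequality give
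\begin{equation}\label{eq:eve}
\sum_{l=0}^L\|X_l-\tilde X_l\|_1\le(L+2)\Big(\E\sum_l|R_l(u)|^2\Big)^{1/2}\le CN^{5/2}2^{-\nu}\beta_N .
\end{equation}

\emph{Comparison of negative parts.} For Hermitian $Y$, the quantity $\Tr Y_-=\frac12(\|Y\|_1-\Tr Y)$ is $1$-Lipschitz in trace norm and does not increase under channels. Anti-degradability thus implies $\Tr\NN(X)_-\le\Tr\NN^{\rm c}(X)_-$. Let $S$ be the set of $k\le L$ with $\binom\nu k<0$. By~\eqref{eq:bob} and~\eqref{eq:eve},
\begin{equation}\label{eq:gain}
\sum_{k\in S}\Big|\binom\nu k\Big|\big(\lambda^k\mu^{\nu-k}-\mu^k\lambda^{\nu-k}\big)\le CN^{5/2}2^{-\nu}\beta_N .
\end{equation}
The bracket equals $2(\lambda\mu)^{\nu/2}\sinh[(k-\nu/2)\ln(\lambda/\mu)]$. Every $k\in S$ exceeds $\nu$, so the bracket is at least $c\,2^{-\nu}N\delta$. The first element of $S$ is $k=\nu+\frac32$, for which
\begin{equation}
\Big|\binom\nu k\Big|=\frac{\Gamma(\nu+1)\Gamma(3/2)}{\pi\,\Gamma(\nu+5/2)}\ge cN^{-3/2}.
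\end{equation}
Keeping only this term in~\eqref{eq:gain} proves~\eqref{eq:claim}.

Finally, if $\omega$ is supported on an interval of length $\alpha<\pi/2$, then $\beta_N\le(1+\alpha)e^{-N\cos(\alpha)/2}$, and we let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Now $u$ is a centred Gaussian of variance $2\gamma$. Choose $N$ odd with $|N-\pi/(4\gamma)|\le1$; then $N\ge3$. We have
\begin{equation}
\beta_N^2\le C\gamma^{-1/2}\int(1+|u|)^2e^{-h(u)/\gamma}\,du,\qquad h(u)=\frac{u^2+\pi\cos\hat u}{4}.
\end{equation}
On $[0,\pi]$, the derivative $h'(u)=(2u-\pi\sin u)/4$ is non-positive up to $\pi/2$ and non-negative afterwards. Hence $h\ge h(\pi/2)=\pi^2/16$ on $\mathbb R$. Moreover $h(u)\ge\pi^2/16+u^2/8$ for $|u|\ge4$. So $\beta_N\le C\gamma^{-1/4}e^{-\pi^2/(32\gamma)}$, and Theorem~\ref{thm:nec} gives the bound.
\end{proof}

\section{Sufficient condition on anti-degradability}

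For $\lambda\in(\frac12,1)$ we set
\begin{equation}
p=1-\mu/\lambda,\qquad b(j|k)=\binom kj p^j(1-p)^{k-j},
\end{equation}
with $b(j|k)=0$ for $j>k$. Equivalently, $\lambda=1/(2-p)$.

\subsection{A measurement criterion}

The extension in the next proof has the trinomial amplitudes of the one in~\cite{Mele}. The new ingredient is that the Hadamard maps used there are allowed to depend on $j$.

\begin{prop}\label{prop:povm}
Suppose that some POVM $\{P_j\}_{j\ge0}$ satisfies $\bra{\varphi_k}P_j\ket{\varphi_k}=b(j|k)$ for all integers $j,k\ge0$. Then $\NN_{\lambda,\omega}$ is anti-degradable.
\end{prop}

\begin{proof}
For $j\le k$ define unit vectors $\ket{\psi_{j,k}}=P_j^{1/2}\ket{\varphi_k}/\sqrt{b(j|k)}$. For $j>k$ we have $P_j^{1/2}\ket{\varphi_k}=0$. Consider the isometry
\begin{equation}
W\ket{n}=\sum_{l_1+l_2+j=n}\sqrt{w}\;\ket{n-l_1}_{B_1}\ket{n-l_2}_{B_2}\ket{j}\ket{\psi_{j,n-l_1}}\ket{\psi_{j,n-l_2}},
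\end{equation}
where
\begin{equation}
w=\frac{n!}{l_1!\,l_2!\,j!}\,\mu^{l_1+l_2}(\lambda-\mu)^j=\binom n{l_1}\mu^{l_1}\lambda^{n-l_1}\,b(j|n-l_1).
\end{equation}
Trace out everything but $B_1$ in $W\ket{n}\bra{n'}W^\dagger$. The surviving terms have the same $j$ and the same $n-l_2=l_1+j$ on both sides. They therefore have the same $l_1$ and the same vector in the last factor. With $k=n-l_1$ and $k'=n'-l_1$, the sum over $j$ is
\begin{equation}
\sum_j\sqrt{b(j|k)\,b(j|k')}\,\langle\psi_{j,k'}|\psi_{j,k}\rangle=\sum_j\bra{\varphi_{k'}}P_j\ket{\varphi_k}=\langle\varphi_{k'}|\varphi_k\rangle .
\end{equation}
Comparing with~\eqref{eq:V}, the channel to $B_1$ is $\NN_{\lambda,\omega}$. By symmetry so is the channel to $B_2$, and $B_2$ is part of the environment of $B_1$.
\end{proof}

Only the Gram matrix of the $\ket{\varphi_k}$ matters in the hypothesis, so we may use any family of vectors with that Gram matrix.

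\subsection{Wrapped Cauchy dephasing}\label{app:cauchy}

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
Let $\lambda=1/(1+r^2)$, so that $p=1-r^2$. The vectors
\begin{equation}
\ket{\varphi_k}=r^k\ket{0}+\sqrt p\sum_{m=1}^kr^{k-m}\ket{m}
\end{equation}
have Gram matrix $r^{|k-k'|}$. A measurement in the basis $\ket m$ gives $m=0$ with probability $(1-p)^k$, and $m\in\{1,\dots,k\}$ with probability $p(1-p)^{k-m}$. This is the law of the position of the last success in $k$ Bernoulli trials, with $m=0$ meaning no success. Output $0$ if $m=0$, and otherwise output $1$ plus a sample of $b(\cdot|m-1)$. The output has law $b(\cdot|k)$. By Proposition~\ref{prop:povm} the channel is anti-degradable at this $\lambda$, and hence at all smaller ones.

Conversely, on $\mathrm{span}\{\ket0,\ket1\}$ the channel is amplitude damping with transmissivity $\lambda$, followed by multiplication of the off-diagonal entries by $r$. This qubit channel has positive coherent information for $\lambda>1/(1+r^2)$~\cite[Lemma~1]{Siddhu}. There $Q>0$, which excludes anti-degradability.
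\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:region}]
Let $r=\sqrt{\mu/\lambda}$, so that $\lambda=1/(1+r^2)$. By Jacobi's triple product,
\begin{equation}\label{eq:theta}
\vartheta(\theta):=\sum_{n\in\mathbb Z}e^{-\gamma n^2/2}e^{\ii n\theta}\ge\vartheta(\pi)>0 .
\end{equation}
Consequently,
\begin{equation}
\sigma(\theta):=\sum_{n\in\mathbb Z}e^{-\gamma n^2/2}r^{-|n|}e^{\ii n\theta}\ge\vartheta(\pi)-2\sum_{n\ge1}e^{-\gamma n^2/2}(r^{-n}-1).
\end{equation}
The right-hand side is twice the slack in~\eqref{eq:new}. Under~\eqref{eq:new}, $\sigma/2\pi$ is thus a probability density on the circle. Then $\NN_{\lambda,\gamma}$ is the anti-degradable channel of Theorem~\ref{thm:cauchy}, followed by dephasing with this density. As $\lambda\to\frac12$ the slack tends to $\vartheta(\pi)/2>0$.
\end{proof}

\subsection{Weak Gaussian dephasing}\label{app:weak}

From now on $\ket{\varphi_t}$ is the coherent state of amplitude $\sqrt\gamma\,t$. The symbols $O$ and $o$ refer to $\gamma\to0$, and depend only on the quantities declared fixed.

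For $\gamma\le2\pi$, Poisson summation in~\eqref{eq:theta} gives $\vartheta\ge\varepsilon_\gamma:=e^{-\pi^2/(2\gamma)}$. The Gram matrix of $(\ket{\varphi_k})_{k\ge0}$ is Toeplitz with symbol $\vartheta$, so it is at least $\varepsilon_\gamma$ times the identity. Hence there is a contraction $U$ with
\begin{equation}\label{eq:U}
U\ket{\varphi_k}=\sqrt{\varepsilon_\gamma}\,\ket{k}\qquad(k=0,1,2,\dots).
\end{equation}
This is unambiguous discrimination of linearly independent states~\cite{Chefles}.

We first solve the measurement problem approximately for $k=O(1/\gamma)$, using two lemmas from Appendix~\ref{app:tech}.

\begin{lemma}\label{lem:finite}
Fix $A>\pi^2/24$ and $K,B>0$. Let $p=e^{-A/\gamma}$ and $D=\lfloor K/\gamma\rfloor$. For small $\gamma$ there is a POVM $\{M_j\}_{j=0}^D$ such that, for all integers $d\ge0$,
\begin{equation}
\bra{\varphi_d}M_j\ket{\varphi_d}\le
\begin{cases}(1+e^{-B/\gamma})\,b(j|d)&\text{if }d\le D,\\ p^{-11}(1-p)^{-d}\,b(j|d)&\text{if }d>D.\end{cases}
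\end{equation}
\end{lemma}

\begin{proof}
Let $1\le j\le11$, and take $F_j$ from Lemma~\ref{lem:interp}. Apply Lemma~\ref{lem:factor} to $F(z)=(1-p)^{z-j}F_j(z-j)$, with $B+1$ in place of $B$. This gives a polynomial $\xi$ of degree $O(1/\gamma)$ with $\|\xi\|^2\le e^{(\pi^2/24+o(1))/\gamma}$. On polynomials of such degree, multiplication by $t$ increases the norm~\eqref{eq:norm} by a factor $O(1/\gamma)$. So there is a vector $\ket{v_j}$ with
\begin{equation}
\langle v_j|\varphi_t\rangle=e^{-\gamma t^2/2}\,t^{\underline j}\,\xi(t),\qquad\|v_j\|^2\le e^{(\pi^2/24+o(1))/\gamma}.
\end{equation}
Set $M_j=(p^j/j!)\proj{v_j}$. Since $A>\pi^2/24$, we have $\|M_j\|=o(1)$. The expectation of $M_j$ in $\ket{\varphi_d}$ vanishes for $d<j$. For $j\le d\le D$ we have $F(d)=(1-p)^{d-j}/d^{\underline j}\ge1/(2D^j)$. The expectation then equals $b(j|d)$ up to a relative error $2D^je^{-(B+1)/\gamma}\le e^{-B/\gamma}$.

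For $12\le j\le D$ set $M_j=\varepsilon_\gamma^{-1}\sum_{d\le D}b(j|d)\,U^\dagger\proj{d}U$. Its expectation is $b(j|d)$ for $d\le D$, and $0$ for $d>D$. Moreover, $\sum_{j\ge12}\|M_j\|\le2(Dp)^{12}/\varepsilon_\gamma=o(1)$, because $12A>\pi^2/2$.

Hence $M_0=\mathbb I-\sum_{j\ge1}M_j$ is positive. For $d\le D$ its expectation is at most $b(0|d)+e^{-B/\gamma}(1-b(0|d))$, and $b(0|d)\ge\frac12$. For $d>D$ and $0\le j\le11$, the claimed upper bound is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Fix $A'>\pi^2/24$ and $\eta\in(0,\frac12)$ with $A'/(1-2\eta)<A$. Let
\begin{equation}
\gamma_0=(1-2\eta)\gamma,\qquad\gamma_1=\eta\gamma,\qquad p=e^{-A'/\gamma_0},\qquad\varepsilon=\varepsilon_{\gamma_1}.
\end{equation}
For small $\gamma$ we have $1/(2-p)\ge\frac12+p/4\ge\frac12+e^{-A/\gamma}$. It thus suffices to construct the measurement of Proposition~\ref{prop:povm} for this $p$. Since $\gamma=\gamma_0+2\gamma_1$, we may replace $\ket{\varphi_k}$ by three coherent states: a main one of amplitude $\sqrt{\gamma_0}\,k$, and two auxiliary ones of amplitude $\sqrt{\gamma_1}\,k$.

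\emph{Step 1: a lower estimate of $k$.} Measure the first auxiliary state in the Gram--Schmidt basis of its family $\ket{\varphi_0},\ket{\varphi_1},\dots$. The outcome $m$ always satisfies $m\le k$. By the bound on the Gram matrix, the projector onto the span of $\ket{\varphi_0},\dots,\ket{\varphi_m}$ is at most $\varepsilon^{-1}\sum_{i\le m}\proj{\varphi_i}$. Hence
\begin{equation}\label{eq:tail}
\Pr[k-m=d]\le\varepsilon^{-1}\sum_{i\ge d}e^{-\gamma_1i^2}.
\end{equation}

\emph{Step 2: an approximate sample.} Displace the main state to amplitude $\sqrt{\gamma_0}\,(k-m)$. Apply the POVM of Lemma~\ref{lem:finite} with parameters $\gamma_0$, $A'$, $K$ and $B$, where $B$ is fixed so that $e^{-B/\gamma_0}\le\varepsilon/2$. Add to the outcome an independent sample of $b(\cdot|m)$, and let $S(\cdot|k)$ be the law of the sum. The convolution of $b(\cdot|m)$ and $b(\cdot|k-m)$ is $b(\cdot|k)$. Thus Lemma~\ref{lem:finite} and~\eqref{eq:tail} give $S(j|k)\le(1+\varepsilon/2+\Delta)\,b(j|k)$, where
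\begin{equation}
\Delta=p^{-11}\varepsilon^{-1}\sum_{d>D}(1-p)^{-d}\sum_{i\ge d}e^{-\gamma_1i^2}\le p^{-11}\varepsilon^{-1}\sum_{i>D}i\,e^{-\gamma_1i^2/2}
\end{equation}
and $D=\lfloor K/\gamma_0\rfloor$. The last sum is at most $e^{-\eta K^2/(4\gamma)}$ for small $\gamma$, while $p^{-11}\varepsilon^{-2}=e^{O(1/\gamma)}$ independently of $K$. Fixing $K$ large enough, we obtain $\Delta\le\varepsilon/2$, and so
\begin{equation}\label{eq:S}
S(j|k)\le(1+\varepsilon)\,b(j|k)\qquad\text{for all }j,k\ge0 .
\end{equation}

\emph{Step 3: exact correction.} By~\eqref{eq:U}, a measurement of the second auxiliary state reveals $k$ with probability exactly $\varepsilon$, and otherwise reports failure. On failure, output the sample of Step 2. On success, output a sample of
\begin{equation}
\varepsilon^{-1}\big[b(\cdot|k)-(1-\varepsilon)S(\cdot|k)\big],
\end{equation}
which is a probability distribution by~\eqref{eq:S}. The three states form a product, so the overall output has law $b(\cdot|k)$ for every $k$.
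\end{proof}

\section{Technical lemmas}\label{app:tech}

We write $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$. For $0<q<1$ we use the $q$-binomial theorem and Euler's identity~\cite[Section~1.3]{GR}:
\begin{equation}\label{eq:q}
\sum_{i\ge0}\frac{(a;q)_i}{(q;q)_i}\,y^i=\frac{(ay;q)_\infty}{(y;q)_\infty}\quad(|y|<1),\qquad
(y;q)_\infty=\sum_{i\ge0}\frac{(-1)^iq^{i(i-1)/2}}{(q;q)_i}\,y^i .
\end{equation}

\begin{lemma}[Non-negative interpolation]\label{lem:interp}
Fix $j\ge1$. For small $\gamma$ there is a function $F_j$, analytic on the disc $|z|\le\gamma^{-2}$ and non-negative at its real points, such that $F_j(k)=1/[(k+1)\cdots(k+j)]$ at the integers $k\ge0$ in the disc, and
\begin{equation}
|F_j(z)|\le O(\gamma^{-3})\,e^{\pi^2/(24\gamma)}\,e^{2\gamma(\im z)^2}.
\end{equation}
\end{lemma}

\begin{proof}
The Feynman parametrisation gives $1/[(k+1)\cdots(k+j)]=\E(k+Y)^{-j}$, where $Y=\sum_{i=1}^jiW_i\ge1$ and $(W_i)$ is uniform on the probability simplex. For odd $j$ we also use $(k+Y)^{-j}=j\int_Y^\infty(k+y)^{-j-1}dy$. Taking $2m\in\{j,j+1\}$, we obtain
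\begin{equation}\label{eq:mix}
\frac1{(k+1)\cdots(k+j)}=\int_{(-\infty,-1]}\frac{d\rho(s)}{(k-s)^{2m}},
\end{equation}
where $\rho$ is a probability measure or has a density between $0$ and $j$. The range $s<-2\gamma^{-2}$ contributes a function that is analytic and $O(1)$ on the disc, and non-negative at real points. The remaining range has mass $O(\gamma^{-2})$. There we replace $(z-s)^{-2m}$ by a function $f_s$, defined as follows.

Let $q=e^{-2\gamma}$ and
\begin{equation}
\Pi(z)=(e^{2\gamma z};q)_\infty,\qquad H(z)=e^{-\gamma(z-s)^2}\,\frac{\Pi(z)}{\Pi(s)},\qquad f_s(z)=\frac{1-H(z)T(z)}{(z-s)^{2m}},
\end{equation}
where $T$ is the Taylor polynomial of $1/H$ at $s$ of degree $2m-1$. Then $f_s$ is entire. Since $\Pi$ vanishes at the integers $k\ge0$, we have $f_s(k)=(k-s)^{-2m}$. It remains to prove that $f_s$ is non-negative at real points of the disc, and that $|f_s(z)|\le O(\gamma^{-1})e^{\pi^2/(24\gamma)}e^{2\gamma(\im z)^2}$, uniformly in $s\le-1$.

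\emph{Negative axis.} For $t<0$ we have $H(t)>0$, and by~\eqref{eq:q}
\begin{equation}
\frac1{H(t)}=\Pi(s)\,e^{\gamma(t-s)^2}\sum_{i\ge0}\frac{e^{2\gamma it}}{(q;q)_i}.
\end{equation}
This shows that $T$ has non-negative coefficients in powers of $t-s$. It also shows that $1/H$ is a positive mixture of real exponentials, because $e^{\gamma(t-s)^2}$ is one. Its derivative of order $2m$ is therefore positive, and Taylor's theorem gives
\begin{equation}\label{eq:TH}
T(t)\le1/H(t)\qquad(t<0).
\end{equation}
Hence $f_s(t)\ge0$ for $t<0$.

\emph{Positive axis.} Let $0\le t\le\gamma^{-2}$ and $n=\lfloor t\rfloor$. The factors of $\Pi(t)=\prod_{i\ge0}(1-q^{i-t})$ have modulus at most $e^{2\gamma(t-i)}(1-q^{n+1-i})$ for $i\le n$, and at most $1-q^{i-n}$ for $i>n$. As $2\sum_{i\le n}(t-i)=(n+1)(2t-n)\le(t+\frac12)^2$,
\begin{equation}
|\Pi(t)|\le e^{\gamma(t+1/2)^2}(q;q)_{n+1}(q;q)_\infty .
\end{equation}
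Since $(t-s)/(-\frac12-s)\le2t+2$, \eqref{eq:TH} gives $0\le T(t)\le(2t+2)^{2m}/H(-\frac12)$. Using $(t-s)^2\ge(t+\frac12)^2+(s+\frac12)^2$, we find
\begin{equation}
|H(t)T(t)|\le(2t+2)^{2m}(q;q)_{n+1}\frac{(q;q)_\infty}{(q^{1/2};q)_\infty}\le\frac{2(2t+2)^{2m}(q;q)_{n+1}}{\sqrt{1-q}} .
\end{equation}
The last step follows by multiplying the inequalities $(1-q^{i+1/2})^2\ge(1-q^i)(1-q^{i+1})$ over $i\ge1$. Now $(q;q)_{n+1}\le a!\,(2\gamma)^a$ for $1\le a\le n+1$. Take $a=1$ if $n<4m$, and $a=4m+1$ otherwise. In both cases $|H(t)T(t)|=O(\sqrt\gamma)$, so $f_s(t)\ge0$ for small $\gamma$.

\emph{Complex plane.} By Euler's identity,
\begin{equation}
h(z):=\Pi(s)H(z)=\sum_{i\ge0}a_ie^{-\gamma(z-s-i)^2},\qquad a_i=\frac{(-1)^iq^{-i(s+1/2)}}{(q;q)_i},
\end{equation}
and the $a_i$ are absolutely summable. Let $u$ be a centred Gaussian of variance $2\gamma$, and let $Z=\sum_ia_ie^{-\ii(s+i)u}$. Then $h(z)=\E[e^{\ii zu}Z]$, so that $|h(z)|^2\le e^{4\gamma(\im z)^2}\,\E|Z|^2$. We have
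\begin{equation}
\Pi(s+i)=(-1)^iq^{-si-i(i+1)/2}(q^{s+1};q)_i\,\Pi(s),
\end{equation}
and the $q$-binomial theorem yields
\begin{equation}
\E|Z|^2=\sum_ia_ih(s+i)=\Pi(s)\sum_i\frac{(q^{s+1};q)_i}{(q;q)_i}\,q^{(-2s-1)i}=\frac{\Pi(s)^2}{(q^{-2s-1};q)_\infty}.
\end{equation}
Since $s\le-1$, the denominator is at least $(q;q)_\infty$. Moreover,
\begin{equation}
-\ln(q;q)_\infty\le-\int_0^\infty\ln(1-e^{-2\gamma y})\,dy=\frac{\pi^2}{12\gamma}.
\end{equation}
Therefore $|H(z)|\le e^{\pi^2/(24\gamma)}e^{2\gamma(\im z)^2}$.

Finally, $\Pi(s+\frac12)\ge(1-e^{-\gamma})\Pi(s-\frac12)\ge(1-e^{-\gamma})\Pi(s)$. By~\eqref{eq:TH} this gives $T(s+\frac12)=O(1/\gamma)$, so all coefficients of $T$ are $O(1/\gamma)$. The bound on $f_s$ follows for $|z-s|\ge1$, and then for $|z-s|<1$ by the maximum principle.
\end{proof}

For a polynomial $\xi(z)=\sum_i\xi_iz^i$ define
\begin{equation}\label{eq:norm}
\|\xi\|^2=\sum_i|\xi_i|^2\,i!\,\gamma^{-i}.
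\end{equation}
The Fock expansion of a coherent state shows that $e^{-\gamma t^2/2}\xi(t)=\langle v|\varphi_t\rangle$ for a vector $\ket v$ of norm $\|\xi\|$. The next lemma is the classical factorisation of a non-negative polynomial, with the roots chosen at random in order to control this norm.

\begin{lemma}[Factorisation]\label{lem:factor}
Fix $K,B>0$. Let $F$ be analytic on the disc $|z|\le\gamma^{-3/2}$ and non-negative at its real points, with $|F(z)|\le Me^{2\gamma(\im z)^2}$ and $1\le M\le e^{1/\gamma}$. For small $\gamma$ there is a polynomial $\xi$ of degree $O(1/\gamma)$ such that $\|\xi\|^2\le Me^{o(1/\gamma)}$ and
\begin{equation}
\big|e^{-\gamma t^2}|\xi(t)|^2-F(t)\big|\le e^{-B/\gamma}\qquad\text{for real }|t|\le K/\gamma .
\end{equation}
\end{lemma}

\begin{proof}
The function $G(z)=e^{\gamma z^2}F(z)=\sum_iG_iz^i$ satisfies $|G(z)|\le Me^{\gamma|z|^2}$. Let $n=\lceil\max(e^2K^2,B+2)/\gamma\rceil$ and $R=\sqrt{n/\gamma}=O(1/\gamma)$. Cauchy's estimate on the circle of radius $R(1+1/n)$ gives $|G_i|\le Me^{n+3}R^{-i}(1+1/n)^{-i}$. Put
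\begin{equation}
P(z)=\sum_{i<2n}G_iz^i+M(n+1)e^{n+3}(z/R)^{2n}.
\end{equation}
For real $t$, the last term dominates $\sum_{i\ge2n}|G_it^i|$ if $|t|\le R$, and it dominates $\sum_{i<2n}|G_it^i|$ if $|t|\ge R$. Hence $P\ge0$ on $\mathbb R$. For $|t|\le K/\gamma$ we have $|t|/R\le1/e$, so
\begin{equation}
|P(t)-G(t)|\le2M(n+1)e^{3-n}\le e^{-B/\gamma}.
\end{equation}
Cauchy's estimate on the circle through $z$, together with $(e\gamma|z|^2/n)^n\le e^{\gamma|z|^2}$, also gives
\begin{equation}\label{eq:P}
|P(z)|\le O(n)\,Me^{\gamma|z|^2}\qquad(|z|\le R+1).
\end{equation}

Write $P(z)=a\prod_{i=1}^n(z-\zeta_i^+)(z-\zeta_i^-)$, where $a>0$ and $\zeta_i^-$ is the complex conjugate of $\zeta_i^+$. For independent uniform signs $\sigma_i$, let $\xi(z)=\sqrt a\prod_i(z-\zeta_i^{\sigma_i})$. Then $|\xi|^2=P$ on $\mathbb R$ for every choice of signs, which proves the approximation.

Fix $z$ with $|z|\le R$, and set $d_i^\pm=\ln\max(1,|z-\zeta_i^\pm|)$. Then
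\begin{equation}
\ln|\xi(z)|^2\le\Big[\ln a+\sum_i(d_i^++d_i^-)\Big]+\sum_i\sigma_i(d_i^+-d_i^-).
\end{equation}
By Jensen's formula, the square bracket is the mean of $\ln|P|$ on the unit circle about $z$. By~\eqref{eq:P} it is at most $\ln M+\gamma|z|^2+O(\ln n)$. The distances from $z$ to $\zeta_i^+$ and $\zeta_i^-$ differ by at most $2R$, so $|d_i^+-d_i^-|\le\ln(1+2R)$. By Hoeffding's inequality~\cite{Hoeffding}, the random sum exceeds
\begin{equation}
\ln(1+2R)\sqrt{2n\ln[2(n+1)^2]}=o(1/\gamma)
\end{equation}
with probability at most $1/[2(n+1)^2]$.

Some choice of signs therefore gives $|\xi(z)|^2\le Me^{\gamma|z|^2+o(1/\gamma)}$ at all the points $z=\sqrt{i/\gamma}\,\zeta$ with $0\le i\le n$ and $\zeta^{n+1}=1$. The coefficient $\xi_0$ is $\xi(0)$, and for $i\ge1$ the coefficient $\xi_i$ is the average of $\xi(z)z^{-i}$ over the $i$th circle of points. Hence $|\xi_i|^2\le Me^{o(1/\gamma)}(e\gamma/i)^i$. Inserting this in~\eqref{eq:norm} and using Stirling's formula completes the proof.
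\end{proof}

\begin{thebibliography}{99}
\bibitem{Caruso} F. Caruso, V. Giovannetti, and A. S. Holevo, One-mode bosonic Gaussian channels: a full weak-degradability classification, New J. Phys. \textbf{8}, 310 (2006).
\bibitem{Wolf} M. M. Wolf, D. P\'erez-Garc\'ia, and G. Giedke, Quantum capacities of bosonic channels, Phys. Rev. Lett. \textbf{98}, 130501 (2007).
\bibitem{LamiWilde} L. Lami and M. M. Wilde, Exact solution for the quantum and private capacities of bosonic dephasing channels, Nat. Photon. \textbf{17}, 525 (2023).
\bibitem{Leviant} P. Leviant, Q. Xu, L. Jiang, and S. Rosenblum, Quantum capacity and codes for the bosonic loss-dephasing channel, Quantum \textbf{6}, 821 (2022).
\bibitem{Mele} F. A. Mele, F. Salek, V. Giovannetti, and L. Lami, Quantum communication on the bosonic loss-dephasing channel, Phys. Rev. A \textbf{110}, 012460 (2024); arXiv:2401.15634.
\bibitem{Siddhu} V. Siddhu, D. Abdelhadi, T. Jochym-O'Connor, and J. Smolin, Entanglement sharing across a damping-dephasing channel, arXiv:2405.06231.
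\bibitem{Wilde} M. M. Wilde, \emph{Quantum Information Theory}, 2nd ed. (Cambridge University Press, 2017).
\bibitem{Catalano} G. Catalano, M. Fanizza, F. A. Mele, G. De Palma, and V. Giovannetti, Convex combinations of bosonic pure-loss channels, arXiv:2604.26874.
\bibitem{ZhuWang} C. Zhu and X. Wang, Quantum incapacity from observable shadows, arXiv:2607.24693.
\bibitem{Chefles} A. Chefles, Unambiguous discrimination between linearly independent quantum states, Phys. Lett. A \textbf{239}, 339 (1998).
\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed. (Cambridge University Press, 2004).
\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\end{thebibliography}

\end{document}
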